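# Optimally Deformed Skyrmions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Trial shapes such as the oblate spheroid lower the masses of the rotating skyrmion, but they only give upper bounds. We minimize the collective-coordinate energy over all fields of unit baryon number. For all values of the parameters, $M_\Delta-M_N\le\frac{\sqrt7-1}{\sqrt2}\min(m_\pi,eF_\pi/2)$, and the constant is the best possible. For light pions this inequality is an equality up to $O(m_\pi^9)$. In that regime the optimal nucleon is a spherical top in isospace, while the optimal $\Delta$ is a prolate top with moments of inertia in the ratio $1:\sqrt7:\sqrt7$.

PACS numbers: 12.39.Dc

## I. Introduction

In the Skyrme model [1], the masses of the nucleon and of the $\Delta$ are traditionally obtained by spinning the static hedgehog as a rigid body [2]. The rotation, however, acts back on the field. Earlier work on this effect can be sorted into three groups.

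(a) A family of trial shapes is chosen. Hajduk and Schwesinger used global deformations [3]. Leblond and Marleau [4] introduced an oblate spheroidal ansatz, and found that it lowers both masses and becomes flatter as $I=J$ grows.

(b) The rotational energy is included in the minimization, but the field remains a hedgehog. There is then no minimum for massless pions [5]. For massive pions, Braaten and Ralston obtained an upper bound on $M_\Delta-M_N$ which conflicts with experiment [6] (see also [7]).

(c) Spherical symmetry is abandoned. The resulting fields have been studied at large distances [8], perturbatively [9] and numerically [10–13]. Using a classical axially symmetric rotor, Battye, Krusch and Sutcliffe could fit both masses with $m_\pi=345$ MeV, but not with 138 or 276 MeV [10]. Houghton and Magee [11] and Fortier and Marleau [12] minimized the quantum Hamiltonian of an axially symmetric nucleon on a grid.

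To our knowledge, how low the masses can go once every shape is allowed has not been determined. We address this question analytically. The mass $M_{IJ}$ is defined as the infimum of the quantized energy, with isospin $I$ and spin $J$, over all fields of baryon number one. It turns out to be independent of $J$. For all $F_\pi$, $e$ and $m_\pi$ we prove that

$$M_\Delta-M_N\le\frac{\sqrt7-1}{\sqrt2}\,\min\Big(m_\pi,\frac{eF_\pi}{2}\Big),\tag{1}$$

with a constant that cannot be lowered. As $m_\pi\to0$ at fixed $F_\pi$ and $e$,

$$M_N=M_c+\frac{3}{2\sqrt2}\,m_\pi+O(m_\pi^9),\qquad M_\Delta=M_c+\frac{1+2\sqrt7}{2\sqrt2}\,m_\pi+O(m_\pi^9),\tag{2}$$

where the core energy $M_c$ depends on $m_\pi$ but is the same for both baryons.

Section II shows how inertia can be added to a soliton at a known cost. Section III derives (1) and (2), with one estimate left to the Appendix. Section IV determines the optimal moments of inertia, and shows that the hedgehog is never optimal for $I\ge\frac32$ and $m_\pi>0$. The last section compares these results with earlier ones.

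## II. The static deformed soliton

With $L_\mu=U^\dagger\partial_\mu U$, the Lagrangian is

$$\mathcal L=-\frac{F_\pi^2}{16}\mathrm{Tr}(L_\mu L^\mu)+\frac1{32e^2}\mathrm{Tr}\big([L_\mu,L_\nu]^2\big)+\frac{m_\pi^2F_\pi^2}{8}(\mathrm{Tr}\,U-2).\tag{3}$$

Write $U=\sigma+i\boldsymbol\tau\cdot\boldsymbol\pi$ and $\phi=(\sigma,\boldsymbol\pi)\in S^3$, with vacuum $\phi_0=(1,\mathbf 0)$. We measure energies in units of $eF_\pi/2$ and lengths in the inverse unit, and set

$$m=\frac{2m_\pi}{eF_\pi},\qquad \mu=\min(m,1).$$

The static energy is

$$E=\frac{S+m^2Q}{2e^2},\qquad S=\int\Big(|\nabla\phi|^2+\sum_{i<j}|\partial_i\phi\wedge\partial_j\phi|^2\Big),\qquad Q=\int|\phi-\phi_0|^2.\tag{4}$$

By a *field* we mean a continuous map of degree one which tends to $\phi_0$ at infinity and has finite $S$ and $Q$. No symmetry is assumed. The static mass is $M_s(m)=\inf E$.

A velocity $v=\dot\phi$ carries the kinetic energy

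$$T=\frac1{2e^2}\int\Big(|v|^2+\sum_i|v\wedge\partial_i\phi|^2\Big).\tag{5}$$

For an isorotation $v=(0,\mathbf a\times\boldsymbol\pi)$ this equals $\frac12\mathbf a\cdot\Lambda\mathbf a$, where

$$\Lambda_{ab}=\frac1{e^2}\int\Big[(\boldsymbol\pi^2\delta_{ab}-\pi_a\pi_b)(1+|\nabla\phi|^2)-\sum_i(\boldsymbol\pi\times\partial_i\boldsymbol\pi)_a(\boldsymbol\pi\times\partial_i\boldsymbol\pi)_b\Big].\tag{6}$$

This tensor is positive definite, because a field covers all of $S^3$. Its trace is

$$\mathrm{tr}\,\Lambda=\frac2{e^2}\int(\boldsymbol\pi^2+Y),\qquad Y=\boldsymbol\pi^2|\nabla\phi|^2-\frac12\sum_i|\boldsymbol\pi\times\partial_i\boldsymbol\pi|^2.\tag{7}$$

Since $0\le Y\le|\nabla\phi|^2$ and $\boldsymbol\pi^2\le|\phi-\phi_0|^2$, we have

$$E_c\equiv E-\frac{\mu^2}4\mathrm{tr}\,\Lambda\ge0.\tag{8}$$

The core energy is $M_c=\inf E_c$, so that $0\le M_c\le M_s$.

For a real symmetric $3\times3$ matrix $P$, let $\tilde P=(\mathrm{tr}P)\mathbb 1-P$. Our main tool is the following statement. *Given a field $\phi$ and a matrix $P\ge0$, there are fields $\phi_j$, each equal to $\phi_0$ outside some ball, such that*

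$$E[\phi_j]\to E[\phi]+\frac{\mu^2}2\mathrm{tr}P,\qquad\Lambda[\phi_j]\to\Lambda[\phi]+\tilde P.\tag{9}$$

We call this addition a *cloud*. The two mechanisms behind it are known instabilities of isospinning solitons: one is set by the pion mass [5,6], and the other by the Skyrme term [14].

To prove (9), first replace $\phi$ by the normalization of $\phi_0+\chi(\mathbf x/R)(\phi-\phi_0)$, where $\chi$ is a smooth cutoff. The densities in (4) and (6) change only for $|\mathbf x|>R$. There they are bounded by a constant times the sum of the densities of $S$ and $Q$. Hence $E$ and $\Lambda$ converge as $R\to\infty$.

By diagonalizing $P$ and repeating the construction, it suffices to treat $P=p\,\mathbf n\mathbf n^T$ with $|\mathbf n|=1$. Suppose that $\phi=(\cos\theta_0,\mathbf n\sin\theta_0)$ is constant on a ball. Replace $\theta_0$ by $\theta=\theta_0+h(\mathbf x)$, with $h$ smooth and supported in that ball. The degree is unchanged. The Skyrme term of $E$ vanishes in the ball, and the densities of $E$ and $\Lambda_{ab}$ are

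$$\frac{|\nabla h|^2+2m^2(1-\cos\theta)}{2e^2},\qquad\frac{\delta_{ab}-n_an_b}{e^2}\,\sin^2\theta\,(1+|\nabla h|^2).\tag{10}$$

If $m\le1$, take $\theta_0=0$ and $h=e\sqrt p\,R^{-3/2}b(\mathbf x/R)$. Here $b$ is a bump supported away from the origin, with $\int b^2=1$. As $R\to\infty$, (10) gives (9).

If $m>1$, take $\theta_0=\pi/2$. A ball on which $\phi=q\equiv(0,\mathbf n)$ must first be created. Compose $\phi$ with the map of $S^3$ which sends the distance $d\le2\eta$ from $q$ to $2\max(d-\eta,0)$ and fixes all other points. This map has a bounded Lipschitz constant. It alters $\phi$ only on a set which shrinks to the empty set as $\eta\to0$, so $E$ and $\Lambda$ converge by dominated convergence. The new field equals $q$ on an open set, because $\phi$ is continuous and onto. In that set take $h$ proportional to $b(\mathbf x)\sin jz$, with a bump $b$ supported there, and normalize it by $\int|\nabla h|^2=e^2p$. Then $h\to0$ uniformly as $j\to\infty$, and (10) again gives (9).

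## III. Collective variables

Let the field rotate in isospace and in space, so that $v=(0,\mathbf a\times\boldsymbol\pi)-(\boldsymbol\Omega\times\mathbf x)\cdot\nabla\phi$. Equation (5) then defines a $6\times6$ inertia matrix $G$, whose isospin block is $\Lambda$. Let $\mathcal P=(\mathbf K,\mathbf L)$ be the body-fixed isospin and spin, acting in the representation $I\otimes J$ with $I$ and $J$ half-odd integers. The rotational Hamiltonian is $\frac12\mathcal P\,G^{-1}\mathcal P$ [11,15]. Its expectation value in a normalized state $\psi$ can be written as

$$E_{rot}=\sup_{\chi_1,\dots,\chi_6}\Big[\mathrm{Re}\sum_\alpha\langle\chi_\alpha,\mathcal P_\alpha\psi\rangle-\frac12\sum_{\alpha,\beta}G_{\alpha\beta}\langle\chi_\alpha,\chi_\beta\rangle\Big].\tag{11}$$

This form also covers singular $G$. It then imposes the usual constraints, such as $(\mathbf K+\mathbf L)\psi=0$ for a hedgehog. If some spatial moments diverge, the supremum is restricted to velocities of finite kinetic energy. We define $M_{IJ}$ as the infimum of $E+E_{rot}$ over $\phi$ and $\psi$.

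Let $\epsilon_I(\Lambda)$ be the lowest eigenvalue of $\frac12\mathbf K\cdot\Lambda^{-1}\mathbf K$ at isospin $I$. It is continuous, nonincreasing in $\Lambda$ and homogeneous of degree $-1$. Set

$$\mathcal M_I[\phi]=E[\phi]+\epsilon_I(\Lambda[\phi]).\tag{12}$$

We first show that, for every $J$,

$$M_{IJ}=M_I\equiv\inf_\phi\mathcal M_I[\phi].\tag{13}$$

Taking $\chi_4=\chi_5=\chi_6=0$ in (11) gives $E+E_{rot}\ge\mathcal M_I[\phi]$.

For the converse, we may assume by (9) that $\phi=\phi_0$ outside a ball. Add six lumps of the form (10), with $\theta_0=0$ and $h=R^{-1/2}b(|\mathbf x-\mathbf y|)$, at the points $\mathbf y=\pm R\hat{\mathbf x}_j$. They raise $E$ by $O(1/R)$. On a lump the isorotational and rotational velocities are orthogonal, and $(\boldsymbol\Omega\times\mathbf x)\cdot\nabla h=(\boldsymbol\Omega\times\mathbf y)\cdot\nabla h$. The lumps therefore add at least $cR\,\boldsymbol\Omega^2$ to the quadratic form $G$, with $c>0$.

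By (11), $E_{rot}$ decreases when $G$ increases. The inverse of $G+cR\,(0\oplus\mathbb 1)$ tends to $\Lambda^{-1}\oplus0$ as $R\to\infty$, and (13) follows. Constraints due to discrete symmetries play no role, since the six lumps can be given different heights.

Combining (9) and (13), we obtain for all $\phi$ and all $P\ge0$

$$M_I\le E[\phi]+\frac{\mu^2}2\mathrm{tr}P+\epsilon_I(\Lambda[\phi]+\tilde P).\tag{14}$$

For $m=0$ we may let $P\to\infty$, so $M_I=M_s(0)$ for every $I$. From now on $m>0$.

We turn to lower bounds. Work in the principal axes of $\Lambda$, with moments $\Lambda_a$, and put $k_a=\|K_a\psi\|$. Then

$$\epsilon_I=\min_\psi\sum_a\frac{k_a^2}{2\Lambda_a},\qquad\sum_ak_a^2=I(I+1),\qquad k_a\ge\frac12.\tag{15}$$

Completing the square gives

$$\mathcal M_I=E_c+\min_\psi\sum_a\Big[\frac{\mu k_a}{\sqrt2}+\frac{(\mu\Lambda_a-\sqrt2\,k_a)^2}{4\Lambda_a}\Big].\tag{16}$$

For the nucleon, $k_a=\frac12$. For the $\Delta$ we claim that

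$$k_1+k_2+k_3\ge\tfrac12+\sqrt7,\tag{17}$$

with equality only if $(k_1,k_2,k_3)$ is a permutation of $(\frac12,\frac{\sqrt7}2,\frac{\sqrt7}2)$. These are the values in the state $K_1=\frac12$.

Indeed, at $I=\frac32$ the operators $\Gamma_a=K_a^2-\frac54$ satisfy $\Gamma_a^2=1$ and $\sum\Gamma_a=0$. Hence $\{\Gamma_a,\Gamma_b\}=-1$ for $a\ne b$. The numbers $g_a=k_a^2-\frac54$ sum to zero, so $(\sum g_a\Gamma_a)^2=\frac32\sum g_a^2$. Since $\sum g_a^2=\langle\sum g_a\Gamma_a\rangle$, it follows that $\sum g_a^2\le\frac32$. Equivalently, $\sum k_a^4\le\frac{99}{16}$.

Now let $\alpha=\frac12$ and $\beta=\frac{\sqrt7}2$, and consider

$$\rho(k)=(k-\alpha)(k-\beta)^2(k+\alpha+2\beta).$$

This polynomial is nonnegative for $k\ge\alpha$. It has no cubic term, and its linear coefficient is $B=2\beta(\alpha+\beta)^2>0$. The triple $(\alpha,\beta,\beta)$ has $\sum k_a^2=\frac{15}4$, $\sum k_a^4=\frac{99}{16}$ and $\sum\rho(k_a)=0$. Subtracting these values from those of an arbitrary state, we find

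$$B\Big(\sum k_a-\alpha-2\beta\Big)=\sum\rho(k_a)+\Big(\frac{99}{16}-\sum k_a^4\Big)\ge0.$$

Equality requires each $k_a$ to be $\alpha$ or $\beta$, and $\sum k_a^2=\frac{15}4$ then fixes the triple. This proves (17).

Equations (16) and (17) give

$$M_N\ge M_c+c_N\mu,\qquad M_\Delta\ge M_c+c_\Delta\mu,\qquad c_N=\frac3{2\sqrt2},\quad c_\Delta=\frac{1+2\sqrt7}{2\sqrt2}.\tag{18}$$

Next we construct a $\Delta$ from an arbitrary nucleon field $\phi$. Add a cloud $P=p\,\mathbf n\mathbf n^T$ along the first principal axis, and use the state $K_1=\frac12$. By (14),

$$M_\Delta\le E+\frac{\mu^2p}2+\frac1{8\Lambda_1}+\frac7{8(\Lambda_2+p)}+\frac7{8(\Lambda_3+p)}.$$

The Cauchy–Schwarz inequality gives $7/(x+p)\le1/x+(\sqrt7-1)^2/p$ for $x>0$. Therefore

$$M_\Delta\le\mathcal M_{1/2}[\phi]+\frac{\mu^2p}2+\frac{(\sqrt7-1)^2}{4p}.\tag{19}$$

Choosing $p=(\sqrt7-1)/(\sqrt2\mu)$ and taking the infimum over $\phi$, we get $M_\Delta-M_N\le(c_\Delta-c_N)\mu$. This is (1).

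All the remaining uncertainty lies in the single number $\delta=M_N-M_c-c_N\mu\ge0$. By (18) and (1),

$$0\le M_\Delta-M_c-c_\Delta\mu\le\delta,\qquad 0\le\frac{\sqrt7-1}{\sqrt2}\,\mu-(M_\Delta-M_N)\le\delta.\tag{20}$$

Let $\lambda_*=1/(\sqrt2\mu)$. Taking $\tilde P=\lambda_*\mathbb 1$ in (14) gives $M_N\le M_s+c_N\mu$, so $\delta\le M_s$. At fixed $m$, $M_s$ is proportional to $e^{-2}$. Thus (1) is saturated as $e\to\infty$, and its constant is optimal for every value of $m$.

A much better estimate holds for light pions. Suppose that a field has $\mathrm{tr}\,\Lambda\le\lambda_*$. The matrix $P$ with eigenvalues $\frac12(\lambda_*+2\Lambda_a-\mathrm{tr}\,\Lambda)$ is then nonnegative, and $\Lambda+\tilde P=\lambda_*\mathbb 1$. Equation (14) becomes $M_N\le E_c[\phi]+c_N\mu$, that is,

$$\delta\le E_c[\phi]-M_c\qquad\text{whenever }\ \mathrm{tr}\,\Lambda[\phi]\le\lambda_*.\tag{21}$$

In particular, $\delta=0$ if $E_c$ has a minimizer with so small an inertia. We do not assume this. The Appendix constructs suitable near-minimizers and proves that, for absolute constants $C$ and $c_0>0$,

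$$\delta\le C\,m^9/e^4\qquad\text{if }\ m\le\min(\tfrac12,c_0e^2).\tag{22}$$

Together with (20), this establishes (2).

The same lower bound applies to restricted shapes. For an oblate top, $\Lambda_1=\Lambda_2\le\Lambda_3$, the lowest $\Delta$ state has $|K_3|=\frac32$, and so $\sum k_a=\frac32+\sqrt3$. For a spherical top we may put $k_a^2=\frac54$ in (16). The results are collected in Table I. Every oblate $\Delta$ lies above $M_\Delta$ by at least $(1+\sqrt3-\sqrt7)\mu/\sqrt2-\delta\approx0.061\mu-\delta$.

**Table I.** Lower bounds on $(M-M_c)/\mu$. The last column is reached up to $\delta/\mu$.

| | Spherical top | Oblate top | All fields |
|---|---|---|---|
| Nucleon | $\frac3{2\sqrt2}\approx1.061$ | $\frac3{2\sqrt2}\approx1.061$ | $\frac3{2\sqrt2}\approx1.061$ |
| $\Delta$ | $\frac{3\sqrt5}{2\sqrt2}\approx2.372$ | $\frac{3+2\sqrt3}{2\sqrt2}\approx2.285$ | $\frac{1+2\sqrt7}{2\sqrt2}\approx2.224$ |

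## IV. The shape of the baryons

Near the chiral limit, the problem reduces to a finite-dimensional one for every $I$. Define

$$h_I(P)=\frac12\mathrm{tr}P+\epsilon_I(\tilde P),\qquad c_I=\min_{P\ge0}h_I(P).\tag{23}$$

The minimum exists, because $h_I\to\infty$ when $P$ becomes large or $\tilde P$ becomes singular. By (14), $M_I\le M_s+c_I\mu$.

Let $m\le\frac12$, and associate with any field the matrix

$$P_{ab}=\frac1{e^2}\int\pi_a\pi_b+\frac S{2e^2}\delta_{ab}.$$

Equation (6) shows that $0\le\tilde P-\Lambda\le(S/e^2)\mathbb 1$. Equation (4) gives $E\ge(1-\frac32m^2)S/2e^2+\frac12m^2\mathrm{tr}P$. Hence

$$\mathcal M_I[\phi]\ge\Big(1-\frac32m^2\Big)\frac S{2e^2}+m\,h_I(mP).\tag{24}$$

The Appendix shows that $M_s(m)\le M_s(0)+Cm^2/e^2$. It follows that, uniformly in $I$,

$$M_I=M_s(0)+c_I\,m+O(m^2/e^2).\tag{25}$$

Now fix $e$ and $I$, let $m\to0$, and consider any fields whose energy is within $o(m)$ of $M_I$. By (24) and (25), $S$ stays bounded and $h_I(mP)\to c_I$. Thus $m\Lambda$ approaches the set of tensors $\tilde P$ which minimize $h_I$.

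Since $\frac12\mathrm{tr}P=\frac14\mathrm{tr}\tilde P$, the function $h_I$ is the second term of (16) with $\mu=1$ and $\Lambda=\tilde P$. For $I=\frac12$ and $\frac32$ its minimizers therefore have moments $\sqrt2\,k_a$, with the optimal $k_a$ found above. These moments obey the triangle inequalities, which is the condition $P\ge0$. Hence $c_{1/2}=c_N$, $c_{3/2}=c_\Delta$, and, with $\Lambda_1\le\Lambda_2\le\Lambda_3$,

$$\sqrt2\,m\,(\Lambda_1,\Lambda_2,\Lambda_3)\to\begin{cases}(1,1,1)&\text{for the nucleon,}\\(1,\sqrt7,\sqrt7)&\text{for the }\Delta.\end{cases}\tag{26}$$

The elongation grows without bound with the isospin: as $I\to\infty$, the minimizers of $h_I$ have one bounded moment and two moments asymptotic to $I$.

To see this, let $p_1\ge p_2\ge p_3$ be the eigenvalues of a minimizer. Put $t=\sum p_a$ and $X=I(I+1)$. Then

$$c_I=\sqrt X+\frac{(t-\sqrt X)^2}{2t}+D,\qquad D=\frac1{2t}\sum_a\frac{k_a^2\,p_a}{t-p_a}.\tag{27}$$

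The trial state $K_1=\frac12$, with moments $\sqrt2\,k_a$, gives $c_I\le\sqrt X+1/(2\sqrt2)$. Hence $t/I\to1$ and $D\le1/(2\sqrt2)$. It follows that $\sum k_a^2p_a\le t^2/\sqrt2$, so $p_3$ is bounded.

Suppose that $p_2\to\infty$ along some sequence. Then $k_1$ and $k_2$ are $o(I)$, and the first two terms of $D$ give $D\ge(1-o(1))\,k_1k_2/I$. On the other hand,

$$[K_1,\{K_2,K_3\}]=2i(K_3^2-K_2^2),\qquad\{K_2,K_3\}=2K_3K_2+iK_1.$$

Taking the expectation value of the commutator yields

$$k_3^2-k_2^2\le k_1(2Ik_2+k_1).\tag{28}$$

Thus $k_1k_2\ge(\frac12-o(1))I$, and $D\ge\frac12-o(1)$, which is a contradiction. So $p_2$ is bounded, and the moments $t-p_a$ behave as claimed.

Finally, one statement about the shape needs no limit. *For every $e$, every $m>0$ and every $I\ge\frac32$, $M_I$ is strictly smaller than the infimum over hedgehogs.*

Take a hedgehog with profile $f(r)$, and put $s=\sin f$. Its inertia tensor is $\lambda\mathbb 1$, where

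$$\lambda=\frac{8\pi}{3e^2}(X_1+X_2+X_3),\qquad X_1=\int r^2s^2dr,\quad X_2=\int r^2s^2f'^2dr,\quad X_3=\int s^4dr.$$

Tilt the pion field by changing its polar angle from $\vartheta$ to $\Theta=\vartheta+\varepsilon\sin\vartheta\cos\vartheta$. Then flatten the soliton, in the manner of [3], by multiplying the arguments $x,y$ by $\exp(-2\varepsilon/5)$ and $z$ by $\exp(4\varepsilon/5)$. For such axial fields,

$$\Lambda_{33}=\frac1{e^2}\int s^2\sin^2\Theta\,\big(1+|\nabla f|^2+s^2|\nabla\Theta|^2\big).$$

The angular averages of $\sin^2\vartheta\cos^2\vartheta$ and $\sin^4\vartheta$ are $\frac2{15}$ and $\frac8{15}$. At $\varepsilon=0$ we therefore find

$$\frac{d\Lambda_{33}}{d\varepsilon}=\frac{16\pi}{15e^2}\Big[(X_1+X_2-2X_3)+\frac25(7X_3-2X_2)\Big]\ge\frac{2\lambda}{25},\tag{29}$$

where the two terms come from the tilt and the flattening.

Both deformations are quadrupolar, so the scalars $E$ and $\mathrm{tr}\,\Lambda$ are stationary. In the state $K_3=I$ we have $k_1^2=k_2^2=I/2$. The energy in (12) evaluated in this state thus has a derivative of at most $-I(2I-1)/(50\lambda)$.

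The deformations multiply the radial densities by smooth functions of the angles and of $\varepsilon$. For small $\varepsilon$ the second derivative is therefore at most $C\mathcal M_I$, whatever the profile. Choose $\varepsilon$ to be a small fixed multiple of $I^2/(\lambda\mathcal M_I)$, a ratio which is at most 2. The energy then drops by at least a constant times $I^4/(\lambda^2\mathcal M_I)$. By (8), $\lambda\le4\mathcal M_I/(3\mu^2)$, so this gain stays bounded away from zero along a minimizing sequence of hedgehogs. Equation (13) completes the proof.

## V. Discussion

Deformation does lower the mass of the $\Delta$, as argued in [4], and an oblate deformation already beats every hedgehog. For light pions, however, the optimum is a prolate top, and the nucleon's tensor of inertia remains isotropic.

For $m_\pi=0$, the lowest values in [4] are $M_N=8.797$ and $M_\Delta=10.064$, in units where the static hedgehog has mass 8.207. Both infima equal $M_s(0)\le8.207$. This collapse is the instability of [5,6]; what (2) and (25) add is the exact way in which the pion mass lifts it. A mass that is linear in the meson mass was also found for fast-spinning planar skyrmions [16].

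For $m_\pi=138$ MeV, (1) gives $M_\Delta-M_N\le161$ MeV, whatever $F_\pi$ and $e$ are. With the standard values $F_\pi=108$ MeV and $e=4.84$, the rigid hedgehog gives $M_N\le939$ MeV, and hence $M_\Delta\le1100$ MeV. The observed splitting of 293 MeV requires both $m_\pi$ and $eF_\pi/2$ to exceed 251 MeV. This is a sharp counterpart, free of any symmetry assumption, of the hedgehog bound of [6] and of the numerical findings of [10]. The condition on $eF_\pi$ matters: the parameters $m_\pi=345$ MeV, $F_\pi=90.5$ MeV and $e=4.90$ of [10] allow a splitting of at most about 258 MeV with the Hamiltonian (11).

Inequality (1) also holds if both masses are minimized over axially symmetric fields only, as in [11,12]. In (19) one takes $\mathbf n$ along the symmetry axis, with an axially symmetric $h$. In the proof of (13) one keeps only the two lumps on that axis. The constraint $K_3+L_3=0$ remains, and the state $K_3=-L_3=\frac12$ satisfies it.

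These results have three limitations. First, the masses are infima of the collective-coordinate energy. The fields that approach them contain increasingly dilute or increasingly fine clouds, so they do not describe the local minima that may be found on a finite grid. Second, "oblate" and "prolate" in Table I and in (26) refer to the isospin inertia tensor. The spatial form of the cloud is not fixed by the minimization. Third, we have not computed the constants in (22). Whether the physical parameters lie in the range where (2) is accurate remains open, although (1), (13) and (18) hold there.

## Appendix

We prove (22) and the bound on $M_s(m)$ used in (25). Neither the existence nor the symmetry of a minimizer is needed. Throughout, $C$ denotes absolute constants.

Let $0<\kappa\le m\le\frac12$ and $\nu^2=m^2-\kappa^2$. Using $|\phi-\phi_0|^2-\boldsymbol\pi^2=(1-\sigma)^2$, define

$$w[\phi]=2e^2\Big(E-\frac{\nu^2}4\mathrm{tr}\,\Lambda\Big)=S+\kappa^2Q+\nu^2\int\big[(1-\sigma)^2-Y\big].\tag{A1}$$

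This functional does not depend on $e$. Denote its infimum by $w_*(m,\kappa)$, also for $\kappa=0$. Then $w_*(m,m)=2e^2M_s(m)$ and $w_*(m,0)=2e^2M_c$.

Consider a minimizing sequence. We have $w\ge\frac34S+\kappa^2Q$, and one fixed trial field gives $w_*\le C$. Hence $S\le C$ and $Q\le C/\kappa^2$. The Sobolev inequality gives $\|\phi-\phi_0\|_6\le C$.

Put $V=\nu^2(1-\sigma)\ge0$, and let $\mathbf u$ be the square-integrable solution of

$$(-\nabla^2+\kappa^2+V)\,\mathbf u=\boldsymbol\pi.\tag{A2}$$

By the maximum principle, $|\mathbf u|\le y*|\boldsymbol\pi|$, where $y=\exp(-\kappa r)/4\pi r$. Therefore $\|\mathbf u\|_\infty\le\kappa^{-1/2}\|\boldsymbol\pi\|_2$.

We also have $\mathbf u=y*\mathbf g$ with $\mathbf g=\boldsymbol\pi-V\mathbf u$. The Sobolev inequality gives $\|\nabla\mathbf u\|_6\le C\|\mathbf g\|_2$. Since $|\nabla y|\le1/4\pi r^2$, we get $\|\nabla\mathbf u\|_\infty\le C(\|\mathbf g\|_2+\|\mathbf g\|_\infty)$. Altogether,

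$$\|\nabla\mathbf u\|_6+\|\nabla\mathbf u\|_\infty+\nu^2\|\mathbf u\|_\infty\le C\Big[1+\|\boldsymbol\pi\|_2+\frac{\|V\|_2+\nu^2}{\sqrt\kappa}\,\|\boldsymbol\pi\|_2\Big].\tag{A3}$$

Now apply the local axial rotation $\phi_\varepsilon=\exp(\varepsilon A)\phi$, where $A(\sigma,\boldsymbol\pi)=(-\mathbf u\cdot\boldsymbol\pi,\sigma\mathbf u)$. It preserves the class of fields. At fixed $\kappa$, the $L^2$ and $L^\infty$ norms of $\mathbf u$ and $\nabla\mathbf u$ are bounded along the sequence. For $|\varepsilon|\le1$, the second $\varepsilon$-derivative of the density of $w$ is then bounded by a fixed multiple of the density of $S$ plus $|\mathbf u|^2+|\nabla\mathbf u|^2$. So $w[\phi_\varepsilon]$ has a uniformly bounded second derivative. As the sequence is minimizing, its first derivative $w'$ at $\varepsilon=0$ must tend to zero.

Because $S$ is invariant under constant rotations of $S^3$, its variation contains only $\nabla\mathbf u$. We find

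$$w'=2\int\Big[\sum_i\partial_i\mathbf u\cdot(\sigma\partial_i\boldsymbol\pi-\boldsymbol\pi\,\partial_i\sigma)+(\kappa^2+V)\,\mathbf u\cdot\boldsymbol\pi\Big]+r_4+r_Y.$$

The Skyrme term contributes $|r_4|\le CS\|\nabla\mathbf u\|_\infty$. The term $Y$ contributes

$$|r_Y|\le C\nu^2\int\big(|\mathbf u||\nabla\phi|^2+\boldsymbol\pi^2|\nabla\phi||\nabla\mathbf u|\big).$$

Since $|\nabla\sigma|\le|\boldsymbol\pi||\nabla\phi|$, the current $\sigma\partial_i\boldsymbol\pi-\boldsymbol\pi\partial_i\sigma$ differs from $\partial_i\boldsymbol\pi$ by at most $C|\phi-\phi_0|^2|\nabla\phi|$. By Hölder's inequality,

$$\int|\phi-\phi_0|^2|\nabla\phi||\nabla\mathbf u|\le\|\phi-\phi_0\|_6^2\,\|\nabla\phi\|_2\,\|\nabla\mathbf u\|_6\le C\|\nabla\mathbf u\|_6.$$

Using (A2), we conclude that $w'=2\|\boldsymbol\pi\|_2^2$ up to a constant times the left side of (A3). Moreover, $|\phi-\phi_0|^2\le2\boldsymbol\pi^2+|\phi-\phi_0|^6$, as one sees by separating $\sigma\ge0$ from $\sigma<0$. Far enough along the sequence, we thus have

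$$Q\le C\Big[1+\frac{\|V\|_2^2+\nu^4}\kappa\Big].\tag{A4}$$

We shall use an elementary fact. A finite infimum of nondecreasing affine functions of $\tau\ge0$ is concave and continuous, including at $\tau=0$. Its right derivative at $\tau>0$ is at most the upper limit of the slopes along any minimizing sequence at $\tau$.

First take $\kappa=m$. Then $\nu=0$ and $V=0$, so $Q\le C$. Applying the fact to $S+m^2Q$ with $\tau=m^2$ gives

$$M_s(m)\le M_s(0)+Cm^2/e^2.\tag{A5}$$

For general $\kappa$, (A5) implies $w_*(m,\kappa)\le w_*(m,m)\le\inf S+Cm^2$. By (A1), $\nu^2\int(1-\sigma)^2\le Cm^2$ far along the sequence, and hence $\|V\|_2^2\le Cm^4$. Equations (7) and (A4) now give, with an absolute constant $C_1$,

$$\mathrm{tr}\,\Lambda\le\frac{C_1}{e^2}\Big(1+\frac{m^4}\kappa\Big).\tag{A6}$$

At fixed $m$, $w$ is affine in $\tau=\kappa^2$ with slope $\frac12e^2\mathrm{tr}\,\Lambda$. Integrating (A6) yields

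$$w_*(m,\kappa)-w_*(m,0)\le C(\kappa^2+m^4\kappa).\tag{A7}$$

Finally, set $c_0=1/(4C_1)$, suppose that $m\le c_0e^2$, and choose $\kappa=4C_1m^5/e^2\le m^4$. Then (A6) gives $\mathrm{tr}\,\Lambda\le1/(2m)<\lambda_*$, so (21) applies far along the sequence. Since $2e^2E_c\le w$, (A7) gives

$$\delta\le\frac{w_*(m,\kappa)-w_*(m,0)}{2e^2}\le\frac{Cm^4\kappa}{e^2}\le\frac{Cm^9}{e^4},$$

which is (22).
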